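\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\qq{\mathfrak q}
\newcommand\ii{\mathbf i}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cA{\mathcal A}
\newcommand\ain{\alpha^{\mathrm{in}}}
\newcommand\aout{\alpha^{\mathrm{out}}}

\title[A short proof of annular Gaussian fluctuations]
{A Short Proof of Annular Gaussian Fluctuations for Doubly Free-Boundary Rail-Yard Dimers}
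\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Li's central limit theorem for the height Laplace
observables of rail-yard dimers with two free boundaries. Each observable is
represented by four extra columns with complex weights. Joint moments are
therefore integrals of a ratio of two known partition functions, with one
integration variable per observable. The logarithm of this ratio is quadratic in
the power sums of the inserted weights. Its linear part gives the spectral
product, and its quadratic part gives the annular covariance kernel.

The proof needs no zero--pole interlacing hypotheses and allows all positive real
Laplace exponents. We also correct two factors in the printed definition of the
spectral product, and show by an example that the correction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

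\subsection{Two free boundaries}

In many planar dimer models the height function has Gaussian fluctuations, with a
covariance that records the boundary conditions; see \cite{Ken01,Ahn20,ARV}.
Rail-yard graphs \cite{BBCCR} form a class in which this can be studied exactly,
because their dimer coverings are Schur processes. The case of empty boundary
partitions was analyzed by Li and Vuleti\'c \cite{LV21}.

When the left and right boundary partitions are free, with fugacities $u$ and
$v$, one obtains the free boundary Schur process. Its partition function was
found by Bouttier, Chapuy and Corteel \cite{BCC17}, and its correlation functions
by Betea, Bouttier, Nejjar and Vuleti\'c \cite{BBNV}. A Macdonald deformation is
studied in \cite{LS}.

\subsection{Annular Gaussian fluctuations}

The main fluctuation result of Li \cite[Theorem~2.15]{Li} says that the centered
Laplace transforms of the height function are asymptotically Gaussian. Their
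covariance is a double contour integral of powers of a spectral product $S_\chi$
against the kernel
\begin{equation}\label{eq:K}
\mathsf K(z,w)=\partial_z\partial_w\log
\frac{\Theta_\qq(z/w)}{\Theta_\qq(u^2zw)},\qquad
\qq=(uv)^2,\qquad
\Theta_\qq(x)=(x;\qq)_\infty(\qq/x;\qq)_\infty .
\end{equation}
Theorem~\ref{thm:main} below proves this under weaker hypotheses, together with
the corresponding law of large numbers. The formula printed for $S_\chi$ in
\cite{Li} has two incorrect factors, and we prove the theorem with these
corrected; see Remark~\ref{rem:S} and Section~\ref{sect:ex}. We do not discuss
the frozen boundary or the sampler of \cite{Li}.

\subsection{The method and earlier work}

The proof in \cite{Li}, which builds on \cite{GZ18,Ahn20,LV21}, represents an
observable of exponent $g$ by a $g$-fold nested integral. It derives the moments
by contracting a chain of scalar products, and collapses the nested integrals in
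the limit. The contours and logarithms come from an interlacing analysis of the
zeros and poles of $S_\chi$.

None of these steps is needed here. Inserting four columns into the graph and
integrating over one complex parameter multiplies the weight of each state by a
Laplace observable. The moment formula can then be read off from the partition
function. In that formula two observables interact through the integral of
$\mathsf K$ over two segments of length $O(\epsilon)$, where $\epsilon$ is the
mesh. Hence a cumulant of order $s$ is $O(\epsilon^{2s-2})$, and the theorem
follows. The contours are explicit circles.

The ingredients have precedents. The insertion identity is the Schur case of the
vertex-operator form of the first Macdonald operator; see
\cite{Shi06,BCGS,Kos}. Aggarwal \cite{Agg}, following a remark of Borodin and
Corwin, used this operator with a separate parameter for each observable, and
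Ghosal \cite{Gho} did so with one free boundary. Closest to our argument is the
work of Ahn, Russkikh and Van Peski \cite{ARV} on the periodic Schur process.
They derive Laplace moments from the shift-mixed correlation kernel and estimate
the cumulants, inspired by Koshida's formulas \cite{Kos}. The final step is the
classical Mayer expansion, and a version of it is also used in \cite{Li}. Our
contribution is to reduce the two-boundary moment formula to the partition
function, and to show that admissibility alone provides the contours.

\subsection{Organization of the paper}

Section~\ref{sect:bk} defines the model and states the theorem.
Section~\ref{sect:mh} proves the moment formula, and Section~\ref{sect:as} takes
the limit. Section~\ref{sect:ex} contains the example. Appendix~\ref{sect:app}
recalls the short derivation of the partition function.

\section{Background}\label{sect:bk}

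\subsection{Weighted rail-yard graphs and dimer states}

Each column $i\in[l..r]:=\{l,\dots,r\}$ has a type $a_i\in\{L,R\}$, a sign
$b_i=\pm$, identified with $\pm1$, and a weight $x_i>0$. Put $\sigma_i=1$ if
$a_i=L$ and $\sigma_i=-1$ if $a_i=R$. The vertex set is
$[2l-1..2r+1]\times(\ZZ+\frac12)$, and a vertex is called even or odd according
to its abscissa. The vertex $(2i,y)$ is joined to $(2i\pm1,y)$ by edges of weight
$1$, and to $(2i-\sigma_i,y+b_i)$ by an edge of weight $x_i$.

A \emph{dimer state} is a matching that covers every vertex off the two boundary
lines $x=2l-1$ and $x=2r+1$. Far above it must consist of the horizontal edges
with odd left endpoint, and far below of those with even left endpoint. An odd
vertex is a \emph{hole} if it is matched to its right or is an unmatched vertex
of the right boundary. Otherwise it is a \emph{particle}. Among the vertical
translates of a state we keep the one whose particles on each line $x=2i-1$ have
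heights $\lambda^{(i)}_k-k+\frac12$, $k\ge1$, for a partition $\lambda^{(i)}$.

Let $\rho_i$ be the specialization of symmetric functions with power sums
$p_k(\rho_i)=\sigma_i^{k-1}x_i^k$. Fix $u,v\in(0,1)$. Under the standard encoding
\cite{BBCCR}, the doubly free-boundary measure gives the sequence
$(\lambda^{(l)},\dots,\lambda^{(r+1)})$ probability $W/Z$, where
\begin{equation}\label{eq:W}
W=u^{|\lambda^{(l)}|}v^{|\lambda^{(r+1)}|}
\prod_{b_i=+}s_{\lambda^{(i+1)}/\lambda^{(i)}}(\rho_i)
\prod_{b_i=-}s_{\lambda^{(i)}/\lambda^{(i+1)}}(\rho_i),
\qquad Z=\sum W .
\end{equation}
Each nonzero $W$ is a monomial in $u,v,x_l,\dots,x_r$. For a column $i$ of type
$L$, the \emph{height} $h(i,y)$ is twice the number of dimers that cross the line
$x=2i-\frac12$ below $y$. This is the function $h^{\mathrm{col}}_M(i,y)$ of
\cite{Li}.

\subsection{The partition function}

As usual, $p_k(\rho\cup\rho')=p_k(\rho)+p_k(\rho')$ and
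$p_k(c\rho)=c^kp_k(\rho)$. Set
\[
H(\rho;\rho')=\exp\sum_{k\ge1}\frac{p_k(\rho)p_k(\rho')}k,\qquad
\widetilde H(\rho)=\exp\Bigl(\sum_{k\text{ odd}}\frac{p_k(\rho)}k
+\sum_{k\ge1}\frac{p_k(\rho)^2}{2k}\Bigr).
\]

\begin{proposition}[{\cite[Section~5.3]{BCC17}, \cite[Proposition~2.1]{BBNV}}]
\label{prop:Z}
Let $\rho^\pm=\bigcup_{b_i=\pm}\rho_i$. As power series in $u,v,x_l,\dots,x_r$,
\[
Z=\prod_{\substack{i<j\\ b_i=+,\ b_j=-}}H(\rho_i;\rho_j)
\prod_{k\ge1}
\frac{\widetilde H(u^{k-1}v^k\rho^+)\,\widetilde H(u^kv^{k-1}\rho^-)\,
H(\qq^k\rho^+;\rho^-)}{1-(uv)^k}.
\]
\end{proposition}

We have $H(\rho_i;\rho_j)=(1-\sigma_i\sigma_jx_ix_j)^{-\sigma_i\sigma_j}$,
$\widetilde H(\rho_i)=(1-x_i)^{-1}$, and
$\widetilde H(\rho\cup\rho')=\widetilde H(\rho)\widetilde H(\rho')H(\rho;\rho')$.
So $Z$ is a product of series with nonnegative coefficients. For positive
parameters it is finite exactly when all the monomials
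\begin{equation}\label{eq:crit}
uv,\qquad ux_j\ \ (b_j=-),\qquad vx_j\ \ (b_j=+),\qquad
x_ix_j\ \ (i<j,\ b_i=+,\ b_j=-,\ a_i=a_j)
\end{equation}
are less than $1$. For complex parameters, $Z$ converges absolutely when these
monomials have modulus less than $1$. Suppose that this holds, also without the
restriction $a_i=a_j$, and put $P^\pm_k=p_k(\rho^\pm)$. Summing geometric series
gives, up to a term depending only on $uv$,
\begin{equation}\label{eq:logZ}
\begin{split}
\log Z=\sum_{k\ge1}\frac1k\Biggl[\,
\sum_{\substack{i<j\\ b_i=+,\ b_j=-}}p_k(\rho_i)p_k(\rho_j)
&+\frac{\qq^kP_k^+P_k^-+\frac12(v^kP_k^+)^2+\frac12(u^kP_k^-)^2}{1-\qq^k}\\
&+\mathbf 1_{k\text{ odd}}\,\frac{v^kP_k^++u^kP_k^-}{1-(uv)^k}\Biggr].
\end{split}
\end{equation}

\subsection{Standing assumptions}

The graph now depends on $\epsilon>0$, while $u$ and $v$ stay fixed.

\begin{assumption}[Piecewise periodicity]\label{as:per}
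Fix integers $n,m\ge1$, reals $V_0<\dots<V_m$ and $\tau_1,\dots,\tau_n>0$, and
signs $b_{p,j}$ for $p\in[1..m]$, $j\in[1..n]$. The types $a_i$ come from a fixed
$n$-periodic word. There are integers $l=l_0<\dots<l_m=r$ with
$\epsilon l_p\to V_p$ such that, for $i\equiv j\pmod n$ and $j\in[1..n]$,
\[
x_i=\bigl(\tau_je^{-\epsilon(i-j)}\bigr)^{b_i},
\qquad\text{and}\qquad b_i=b_{p,j}\ \text{ if }\ l_{p-1}<i<l_p .
\]
The signs of the columns $l_0,\dots,l_m$ are not prescribed.
\end{assumption}

\begin{assumption}[Admissibility]\label{as:adm}
There is $\delta>0$ such that, for every $\epsilon$, all monomials in
\eqref{eq:crit} are at most $1-\delta$.
\end{assumption}

These follow from Assumptions~2.9 and~2.10 of \cite{Li}.

\subsection{Main results}

For $\chi\in[V_0,V_m]$ define
\begin{align*}
\cG_{>\chi}(z)&=\prod_{\substack{p,j:\ V_p>\chi\\ b_{p,j}=-}}
\left(\frac{1-\sigma_je^{V_p}/(\tau_jz)}
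{1-\sigma_je^{\max\{V_{p-1},\chi\}}/(\tau_jz)}\right)^{\sigma_j},\\
\cG_{<\chi}(z)&=\prod_{\substack{p,j:\ V_{p-1}<\chi\\ b_{p,j}=+}}
\left(\frac{1-\sigma_j\tau_je^{-V_{p-1}}z}
{1-\sigma_j\tau_je^{-\min\{V_p,\chi\}}z}\right)^{\sigma_j}.
\end{align*}
In the notation of \cite{Li} these are $\cG_{1,>\chi}\cG_{0,>\chi}$ and
$\cG_{1,<\chi}\cG_{0,<\chi}$. The \emph{spectral product} is
\begin{equation}\label{eq:S}
S_\chi(z)=\cG_{>\chi}(z)\,\cG_{<\chi}(z)\prod_{k\ge1}
\cG_{>V_0}\Bigl(\frac z{\qq^k}\Bigr)\,\cG_{<V_m}(\qq^kz)\,
\cG_{>V_0}\Bigl(\frac1{u^2\qq^{k-1}z}\Bigr)\,
\cG_{<V_m}\Bigl(\frac{v^2\qq^{k-1}}z\Bigr).
\end{equation}

Let $\cA=\{v<|z|<1/u\}$. Form $D_\chi$ by removing from $\cA$ the segments
$[0,1]\cdot y$, for $y$ a zero or pole of a fraction in $\cG_{>\chi}$, and the
rays $[1,\infty)\cdot y$, for $y$ a zero or pole of a fraction in $\cG_{<\chi}$.
Thus $D_\chi$ is an annulus with at most four real slits. Define $\log S_\chi$,
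and hence the powers of $S_\chi$, by taking the principal logarithm of each
fraction. By admissibility, the $k$-th factor in \eqref{eq:S} contributes a
holomorphic function of size $O(\qq^k)$ on $\cA$. So $\log S_\chi$ is holomorphic
on $D_\chi$, and it is real at the real points of $D_\chi$. A \emph{contour at
$\chi$} is a positively oriented, piecewise smooth Jordan curve in $D_\chi$ that
surrounds $0$.

The expansion
$\log\Theta_\qq(x)=-\sum_{k\ge1}\frac{x^k+(\qq/x)^k}{k(1-\qq^k)}$ shows that the
kernel \eqref{eq:K} satisfies
\begin{equation}\label{eq:R}
\begin{gathered}
\mathsf k(z,w):=zw\,\mathsf K(z,w)=\frac{zw}{(z-w)^2}+\mathsf R(z,w),\\
\mathsf R(z,w):=\sum_{k\ge1}\frac k{1-\qq^k}
\Bigl[\Bigl(\frac{\qq z}w\Bigr)^k+\Bigl(\frac{\qq w}z\Bigr)^k
+\Bigl(\frac{v^2}{zw}\Bigr)^k+(u^2zw)^k\Bigr].
\end{gathered}
\end{equation}
The function $\mathsf R$ is holomorphic on $\cA\times\cA$.

\begin{theorem}\label{thm:main}
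Suppose Assumptions~\ref{as:per} and~\ref{as:adm} hold. Fix reals
$\beta,g_1,\dots,g_s>0$ and points $\chi_1\le\dots\le\chi_s$ of $(V_0,V_m)$.
Choose columns $i_d$ of type $L$ with $\epsilon i_d\to\chi_d$, and set
\[
\mathcal L_d=\int_\RR\epsilon\,h\Bigl(i_d,\frac\eta\epsilon\Bigr)
e^{-n\beta g_d\eta}\,d\eta,\qquad
\mathcal X_d=\frac{\mathcal L_d-\EE\mathcal L_d}\epsilon .
\]
As $\epsilon\to0$, the vector $(\mathcal X_1,\dots,\mathcal X_s)$ converges in
distribution and in moments to a centered Gaussian vector. For $d\le d'$ the
limiting covariance of $\mathcal X_d$ and $\mathcal X_{d'}$ is
\begin{equation}\label{eq:cov}
\frac4{n^2\beta^2g_dg_{d'}}\,J_{dd'},\qquad
J_{dd'}:=\frac1{(2\pi\ii)^2}\oint_{\cC}\oint_{\cC'}
S_{\chi_d}(z)^{\beta g_d}S_{\chi_{d'}}(w)^{\beta g_{d'}}\,
\mathsf K(z,w)\,dw\,dz,
\end{equation}
where $\cC$ is any contour at $\chi_d$ and $\cC'$ is any contour at $\chi_{d'}$
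lying strictly inside $\cC$. Moreover, in $L^2$,
\[
\mathcal L_d\longrightarrow\frac1{(n\beta g_d)^2\pi\ii}
\oint_\cC S_{\chi_d}(z)^{\beta g_d}\,\frac{dz}z .
\]
\end{theorem}

\begin{remark}[Contours]\label{rem:contours}
Such contours exist, as the proof will show. The value of $J_{dd'}$ does not
depend on them: any two choices can be deformed to a common one by enlarging
$\cC$ in $D_{\chi_d}$ and shrinking $\cC'$ in $D_{\chi_{d'}}$. If
$\chi_d=\chi_{d'}=\chi$, the order of nesting is also irrelevant. Indeed, the
residue at $z=w$ contributes the integral of
$S_\chi^{\beta g_{d'}}\,\mathrm d(S_\chi^{\beta g_d})$, which is a multiple of the
exact form $\mathrm d(S_\chi^{\beta(g_d+g_{d'})})$.

The nested separating contours and the logarithms built in
\cite[Corollary~5.11]{Li} are of the kind allowed here. The separation
hypotheses used to build them, Assumptions~5.7 and~5.8 of \cite{Li}, are not
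required in Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}[The spectral product]\label{rem:S}
In the definition of $\mathcal F_{u,v,k}$ in \cite[(4.12)]{Li}, the last two
factors of \eqref{eq:S} are printed as
\begin{equation}\label{eq:printed}
\cG_{>V_0}\Bigl(\frac z{v^2\qq^{k-1}}\Bigr)\,\cG_{<V_m}(u^2\qq^{k-1}z).
\end{equation}
This does not match the finite formula \cite[Lemma~4.2]{Li} of which it should be
the limit. There, as in \cite[Theorem~2.5]{BBNV}, the minus columns enter through
$u^2\qq^{k-1}x_jz$ and the plus columns through $v^2\qq^{k-1}x_j/z$, in agreement
with \eqref{eq:S}. The two versions coincide when
$\cG_{<V_m}(z)=\cG_{>V_0}(1/z)$. In general \eqref{eq:printed} gives the wrong
covariance; see Section~\ref{sect:ex}.
\end{remark}

\section{Moment Formula for Height Function}\label{sect:mh}

\subsection{Height function and Laplace transform}

For $\theta>0$ put $t=e^{-\theta}$. For a partition $\lambda$ with at most $N$
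parts define
\begin{equation}\label{eq:gamma}
\gamma_\theta(\lambda):=t^{-N}+(1-t^{-1})\sum_{k=1}^Nt^{\lambda_k-k+1}
=2\sinh(\theta/2)\sum_{y\text{ a hole of }\lambda}e^{-\theta y}.
\end{equation}
The equality holds because the holes are the half-integers $y>-N$ other than
$\lambda_k-k+\frac12$, $k\le N$. Taking $N=|\lambda|$ gives
\begin{equation}\label{eq:bound}
0<\gamma_\theta(\lambda)\le e^{\theta|\lambda|}.
\end{equation}

\begin{lemma}\label{lem:height}
If $a_i=L$ and $c=(1+e^{-b_i\theta/2})^{-1}$, then
\[
\int_\RR h(i,y)e^{-\theta y}\,dy=
\frac{c\,\gamma_\theta(\lambda^{(i)})+(1-c)\,\gamma_\theta(\lambda^{(i+1)})}
{\theta\sinh(\theta/2)} .
\]
\end{lemma}

\begin{proof}
A dimer crossing $x=2i-\frac12$ joins $(2i-1,y)$ to $(2i,y')$, where
$y'\in\{y,y-b_i\}$. As the dimer varies, $y$ runs over the holes of
$\lambda^{(i)}$. Also $y'$ runs over the holes of $\lambda^{(i+1)}$, because only
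horizontal edges join $x=2i$ to $x=2i+1$. The dimer contributes
$\frac2\theta e^{-\theta(y+y')/2}$ to the integral. For both values of $y'$ we
have $e^{-\theta(y+y')/2}=ce^{-\theta y}+(1-c)e^{-\theta y'}$. Now sum and use
\eqref{eq:gamma}.
\end{proof}

If the height is instead interpolated linearly, with slope $2$ on the unit
interval around each hole, the integral equals
$2\theta^{-2}\gamma_\theta(\lambda^{(i)})$. The proof below applies equally to
that convention.

\subsection{An observable as four columns}

For $z\ne0$ define specializations $\pi_z^\pm$ by
\begin{equation}\label{eq:pi}
p_k(\pi_z^\pm)=(t^{k/2}-t^{-k/2})z^{\mp k}
=-k\int_{-\theta/2}^{\theta/2}(e^\omega z)^{\mp k}\,d\omega .
\end{equation}
Thus $\pi_z^\pm$ is the union of the specializations of an $L$-column of weight
$t^{1/2}z^{\mp1}$ and an $R$-column of weight $-t^{-1/2}z^{\mp1}$. By the
branching rule, the sum in the next lemma is the transfer matrix of two minus
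columns followed by two plus columns.

\begin{lemma}\label{lem:insert}
For all partitions $\lambda,\mu$, and any positively oriented circle about $0$,
\[
\oint\sum_\nu s_{\lambda/\nu}(\pi_z^-)\,s_{\mu/\nu}(\pi_z^+)\,
\frac{dz}{2\pi\ii z}=\mathbf 1_{\lambda=\mu}\,\gamma_\theta(\lambda).
\]
\end{lemma}

\begin{proof}
The sum is a constant times $z^{|\lambda|-|\mu|}$, so only $|\mu|=|\lambda|$
matters. Replace $z$ by $t^{1/2}z$. The specializations become $\pi^-$ and
$\pi^+$, with power sums $(t^k-1)z^k$ and $(1-t^{-k})z^{-k}$. Take distinct
nonzero numbers $Y=(y_1,\dots,y_N)$ with $N\ge|\lambda|$, multiply the left side
by $s_\mu(Y)$, and sum over $\mu$. The skew Cauchy identity and the branching
rule give
\[
\oint s_\lambda(Y\cup\pi^-)\prod_{j=1}^N\frac{z-y_j/t}{z-y_j}\,
\frac{dz}{2\pi\ii z}
\]
over a large circle. The first factor is a polynomial in $z$. It equals
$s_\lambda(Y)$ at $z=0$ and $T_js_\lambda(Y)$ at $z=y_j$, where $T_j$ replaces
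$y_j$ by $ty_j$. With $\Delta=\prod_{j<k}(y_j-y_k)$, the residues add up to
\[
t^{-N}s_\lambda(Y)+(1-t^{-1})\,t^{1-N}\Delta^{-1}\sum_{j=1}^NT_j(\Delta s_\lambda).
\]
Each monomial of $\Delta s_\lambda=\det[y_j^{\lambda_k+N-k}]$ is an eigenvector
of $\sum_jT_j$ with eigenvalue $\sum_kt^{\lambda_k+N-k}$. So the total is
$\gamma_\theta(\lambda)s_\lambda(Y)$. Compare the coefficients of $s_\mu(Y)$.
\end{proof}

\subsection{Joint moments}

Let $f_j(y)=x_jy/(1-\sigma_jx_jy)$, whose Taylor series is
$\sum_{k\ge1}p_k(\rho_j)y^k$. For $i\in[l..r+1]$ set
\begin{equation}\label{eq:M}
\begin{split}
M_i(z)={}&\sum_{j\ge i,\ b_j=-}f_j(1/z)+\sum_{j<i,\ b_j=+}f_j(z)
+\sum_{k\text{ odd}}\frac{(v/z)^k+(uz)^k}{1-(uv)^k}\\
&+\sum_{k\ge1}\Biggl[\,\sum_{b_j=-}\bigl(f_j(\qq^k/z)+f_j(u^2\qq^{k-1}z)\bigr)
+\sum_{b_j=+}\bigl(f_j(\qq^kz)+f_j(v^2\qq^{k-1}/z)\bigr)\Biggr].
\end{split}
\end{equation}
Under Assumption~\ref{as:adm}, for $z\in\cA$ each term $f_j(y)$ on the second
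line satisfies
\begin{equation}\label{eq:tail}
|x_jy|\le(1-\delta)\qq^{k-1},\qquad\text{hence}\qquad
|f_j(y)|\le\qq^{k-1}/\delta .
\end{equation}
So the only poles of $M_i$ in $\cA$ come from the first two sums. For
$\sigma=\pm1$ put
\begin{align*}
\ain_\sigma(i)&=\max\bigl(\{v\}\cup\{x_j:\ j\ge i,\ b_j=-,\ \sigma_j=\sigma\}\bigr),\\
\aout_\sigma(i)&=\min\bigl(\{1/u\}\cup\{1/x_j:\ j<i,\ b_j=+,\ \sigma_j=\sigma\}\bigr).
\end{align*}
Both are nonincreasing in $i$, and the four families in \eqref{eq:crit} give
\begin{equation}\label{eq:gap}
\ain_\sigma(i)\le(1-\delta)\,\aout_\sigma(i).
\end{equation}
The function $M_i$ is holomorphic on the slit annulus
\[
D^{(i)}=\cA\setminus\bigcup_{\sigma=\pm1}
\sigma\cdot\bigl([0,\ain_\sigma(i)]\cup[\aout_\sigma(i),\infty)\bigr).
\]

Given $i_1\le\dots\le i_s$ in $[l..r+1]$ and $\theta_1,\dots,\theta_s>0$, put
$I_d=[-\theta_d/2,\theta_d/2]$ and
\begin{align*}
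F_d(z)&=-\int_{I_d}M_{i_d}(e^\omega z)\,d\omega
+\frac12\int_{I_d}\int_{I_d}\mathsf R(e^\omega z,e^{\omega'}z)\,d\omega'\,d\omega,\\
U_{dd'}(z,w)&=\int_{I_d}\int_{I_{d'}}\mathsf k(e^\omega z,e^{\omega'}w)\,
d\omega'\,d\omega .
\end{align*}

\begin{proposition}\label{prop:moments}
Suppose Assumption~\ref{as:adm} holds and
$(1-\delta)e^{2(\theta_1+\dots+\theta_s)}<1$. Let $\cC_1,\dots,\cC_s$ be
positively oriented circles surrounding $0$, each inside the preceding one.
Suppose that the thickened circles $e^{I_d}\cC_d$ are pairwise disjoint and that
$e^{I_d}\cC_d\subset D^{(i_d)}$. Then
\begin{equation}\label{eq:moments}
\EE\prod_{d=1}^s\gamma_{\theta_d}(\lambda^{(i_d)})
=\oint_{\cC_1}\!\!\cdots\oint_{\cC_s}
\prod_{d<d'}e^{U_{dd'}(z_d,z_{d'})}
\prod_{d=1}^se^{F_d(z_d)}\frac{dz_d}{2\pi\ii z_d}.
\end{equation}
\end{proposition}

\begin{proof}
Multiply $u$, $v$ and all $x_j$ by $\xi$. We prove \eqref{eq:moments} for small
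$\xi>0$ and then continue to $\xi=1$.

\emph{Small $\xi$.}
Let the $z_d$ run over large circles centered at $0$, with
$|z_d|>e^{(\theta_d+\theta_{d'})/2}|z_{d'}|$ for $d<d'$. For $d=1,\dots,s$ in
turn, insert immediately to the left of column $i_d$ (at the right end if
$i_d=r+1$) the four columns of Lemma~\ref{lem:insert}, with parameters
$\theta_d,z_d$. Call the new partition function $Z(\mathbf z)$.

An inserted plus column of block $d$ precedes an inserted minus column of block
$d'$ only if $d<d'$, and then the product of their weights has modulus less than
$1$. Every other monomial relevant to \eqref{eq:crit} contains $\xi$. So for
small $\xi$ the series $Z(\mathbf z)$ converges absolutely and uniformly, and
\eqref{eq:logZ} applies to it. Termwise integration and Lemma~\ref{lem:insert}
give
\[
\EE\prod_d\gamma_{\theta_d}(\lambda^{(i_d)})
=\oint\cdots\oint\frac{Z(\mathbf z)}Z\prod_d\frac{dz_d}{2\pi\ii z_d}.
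\]

Compute $\log(Z(\mathbf z)/Z)$ from \eqref{eq:logZ} and \eqref{eq:pi}. Expanding
\eqref{eq:M} in powers of $z$ gives
\begin{align*}
M_i(z)={}&\sum_{k\ge1}z^{-k}\Biggl[\,\sum_{j\ge i,\ b_j=-}p_k(\rho_j)
+\frac{\qq^kP_k^-+v^{2k}P_k^+}{1-\qq^k}
+\frac{\mathbf 1_{k\text{ odd}}\,v^k}{1-(uv)^k}\Biggr]\\
&+\sum_{k\ge1}z^k\Biggl[\,\sum_{j<i,\ b_j=+}p_k(\rho_j)
+\frac{\qq^kP_k^++u^{2k}P_k^-}{1-\qq^k}
+\frac{\mathbf 1_{k\text{ odd}}\,u^k}{1-(uv)^k}\Biggr].
\end{align*}
For $i=i_d$ the two brackets are the coefficients of $p_k(\pi^+_{z_d})/k$ and
$p_k(\pi^-_{z_d})/k$ in \eqref{eq:logZ}. So the terms linear in the inserted
power sums add up to $-\sum_d\int_{I_d}M_{i_d}(e^\omega z_d)\,d\omega$. The
quadratic terms from the first and second summands of \eqref{eq:logZ} are,
respectively,
\[
\sum_{d<d'}\int_{I_d}\int_{I_{d'}}\sum_{k\ge1}k
\Bigl(\frac{e^{\omega'}z_{d'}}{e^\omega z_d}\Bigr)^kd\omega'\,d\omega,
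\qquad
\frac12\sum_{d,d'}\int_{I_d}\int_{I_{d'}}
\mathsf R(e^\omega z_d,e^{\omega'}z_{d'})\,d\omega'\,d\omega .
\]
Since $\sum_kk(w/z)^k=zw/(z-w)^2$, we obtain
$\log(Z(\mathbf z)/Z)=\sum_dF_d+\sum_{d<d'}U_{dd'}$.

For small $\xi$, the functions $M_i$ and $\mathsf R$ are holomorphic on an
annulus containing all the thickened circles, old and new. The only remaining
singularities are at $z_{d'}/z_d\in e^{I_d+I_{d'}}$. None is crossed when we
shrink the large circles onto $\cC_s,\cC_{s-1},\dots,\cC_1$, in this order. This
proves \eqref{eq:moments} for small $\xi$.

\emph{Continuation.}
Each $|\lambda^{(i)}|$ is at most the total degree of the monomial $W$. By
\eqref{eq:bound}, the power series $\sum W\prod_d\gamma_{\theta_d}$ in $\xi$ is
therefore dominated by $Z$ evaluated at $e^{\theta_1+\dots+\theta_s}\xi$. The
monomials \eqref{eq:crit} are quadratic, so our hypothesis makes its radius of
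convergence larger than $1$. Since $Z\ge1$ on $[0,1]$, the left side of
\eqref{eq:moments} is analytic near $[0,1]$. So is the right side: the domains
$D^{(i)}$ only grow as $\xi$ decreases, and the series \eqref{eq:R} and
\eqref{eq:M} converge geometrically on the thickened circles, uniformly for $\xi$
near $[0,1]$. Hence the two sides agree at $\xi=1$.
\end{proof}

\section{Asymptotics}\label{sect:as}

In the next proposition the columns may have either type, and repetitions are
allowed.

\begin{proposition}\label{prop:cumulants}
Suppose Assumptions~\ref{as:per} and~\ref{as:adm} hold. Let $\beta,g_d,\chi_d$ be
as in Theorem~\ref{thm:main}, and let $\epsilon i_d\to\chi_d$. Put
$\theta_d=n\beta g_d\epsilon$ and
$\Gamma_d=\gamma_{\theta_d}(\lambda^{(i_d)})$. Then, for $d<d'$ and any contour
$\cC$ at $\chi_d$,
\[
\EE\Gamma_d\to\oint_\cC S_{\chi_d}(z)^{\beta g_d}\frac{dz}{2\pi\ii z},\qquad
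\epsilon^{-2}\operatorname{Cov}(\Gamma_d,\Gamma_{d'})\to
n^2\beta^2g_dg_{d'}J_{dd'},
\]
and the joint cumulant of $\Gamma_1,\dots,\Gamma_s$ is $O(\epsilon^{2s-2})$.
\end{proposition}

\begin{proof}
It suffices to show that every sequence $\epsilon\to0$ has a subsequence along
which the claims hold. By Remark~\ref{rem:contours} we may relabel indices with
equal $\chi_d$. So assume that $i_1\le\dots\le i_s$, and that the numbers
$\ain_\sigma(i_d),\aout_\sigma(i_d)\in[v,1/u]$ converge to limits
$\ain_{\sigma,d},\aout_{\sigma,d}$.

\emph{Contours.}
Put $c_{\sigma,d}=(1-\delta)^{d/(s+1)}\aout_{\sigma,d}$, and let $\cC_d$ be the
circle with diameter $[-c_{-1,d},c_{1,d}]$. The numbers $c_{\sigma,d}$ decrease
strictly in $d$, and $\ain_{\sigma,d}<c_{\sigma,d}<\aout_{\sigma,d}$ by
\eqref{eq:gap}. On $\cC_d$ the modulus $|z|$ lies between $c_{-1,d}$ and
$c_{1,d}$. Hence the circles are strictly nested, and a fixed compact
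neighborhood $N_d$ of $\cC_d$ lies in $D^{(i_d)}$ for small $\epsilon$, at a
distance from its boundary that is bounded below. Thus
Proposition~\ref{prop:moments} applies, with these circles, to every subfamily of
the $\Gamma_d$.

Each zero or pole of a fraction in $\cG_{>\chi_d}$ is a limit of points
$\sigma_jx_j$ with $j\ge i_d$ and $b_j=-$. Each one in $\cG_{<\chi_d}$ is a limit
of points $\sigma_j/x_j$ with $j<i_d$ and $b_j=+$. So $\cC_d$ is also a contour
at $\chi_d$.

\emph{The integrand.}
The individual terms of $M_{i_d}$ are uniformly bounded on $N_d$, and those on
the second line of \eqref{eq:M} obey \eqref{eq:tail}. Therefore the columns
$l_0,\dots,l_m$ and the sum over odd $k$ contribute $O(\epsilon)$ to
$n\epsilon M_{i_d}$. Group the other columns by block and by residue modulo $n$.
Within a group, the numbers $\log x_j$ form an arithmetic progression of step
$n\epsilon$. If the weights being summed fill an interval $[x',x'']$ in the
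limit, and their type is $\sigma$, then we have a Riemann sum:
\[
n\epsilon\sum_jf_j(y)\longrightarrow
\int_{x'}^{x''}\frac{y\,dx}{1-\sigma xy}
=-\sigma\log\frac{1-\sigma x''y}{1-\sigma x'y},
\]
with the principal logarithm. The six arguments $y$ in \eqref{eq:M} give the six
factors in \eqref{eq:S}, and \eqref{eq:tail} lets us sum over $k$. Hence
$n\epsilon M_{i_d}\to-\log S_{\chi_d}$ uniformly on $N_d$. Since $I_d$ has length
$n\beta g_d\epsilon$, it follows that, uniformly on the circles,
\begin{equation}\label{eq:limits}
e^{F_d(z)}\to S_{\chi_d}(z)^{\beta g_d},\qquad
\epsilon^{-2}\bigl(e^{U_{dd'}(z,w)}-1\bigr)\to
n^2\beta^2g_dg_{d'}\,zw\,\mathsf K(z,w).
\end{equation}

\emph{Cumulants.}
For a nonempty set $B\subset[1..s]$ define
\[
\kappa_B=\sum_G\oint\cdots\oint
\prod_{\{d<d'\}\in E(G)}\bigl(e^{U_{dd'}(z_d,z_{d'})}-1\bigr)
\prod_{d\in B}e^{F_d(z_d)}\frac{dz_d}{2\pi\ii z_d},
\]
where $G$ runs over the connected simple graphs with vertex set $B$. In
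\eqref{eq:moments} write $e^U=1+(e^U-1)$ and expand the product as a sum over
graphs. Each integral factors over the connected components of its graph, so
\[
\EE\prod_{d\in B}\Gamma_d=\sum_{\Pi}\prod_{B'\in\Pi}\kappa_{B'},
\]
where $\Pi$ runs over the set partitions of $B$. These relations characterize
joint cumulants. Hence $\kappa_B$ is the joint cumulant of $(\Gamma_d)_{d\in B}$.
For $|B|=1$ and $|B|=2$ there is a single graph, and \eqref{eq:limits} gives the
two stated limits. In general a connected graph has at least $|B|-1$ edges, so
\eqref{eq:limits} gives $\kappa_B=O(\epsilon^{2|B|-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substituting $\eta=\epsilon y$ and using Lemma~\ref{lem:height}, we get
\[
\mathcal L_d=\frac{2+o(1)}{(n\beta g_d)^2}
\Bigl(c_d\,\gamma_{\theta_d}(\lambda^{(i_d)})
+(1-c_d)\,\gamma_{\theta_d}(\lambda^{(i_d+1)})\Bigr),
\]
where $c_d\in(0,1)$ and the $o(1)$ term are deterministic. The limits in
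Proposition~\ref{prop:cumulants} are the same for the columns $i_d$ and $i_d+1$.
By multilinearity, $\EE\mathcal L_d$ converges to the stated constant, and
\[
\operatorname{Cov}(\mathcal X_d,\mathcal X_{d'})\longrightarrow
\frac2{(n\beta g_d)^2}\cdot\frac2{(n\beta g_{d'})^2}\cdot
n^2\beta^2g_dg_{d'}J_{dd'},
\]
which is \eqref{eq:cov}. In particular
$\operatorname{Var}\mathcal L_d=O(\epsilon^2)$, which proves the convergence in
$L^2$. Every joint cumulant of order $k\ge3$ of the $\mathcal X_d$ is
$O(\epsilon^{-k}\epsilon^{2k-2})$, and so tends to $0$. Thus all joint moments
converge to those of the stated Gaussian vector, which is determined by its
moments.
\end{proof}

\section{An explicit example}\label{sect:ex}

We show that \eqref{eq:printed} cannot replace the last two factors of
\eqref{eq:S}. Take $n=m=1$, $V_0=0$, $V_1=\log2$ and $\tau_1=1$. Let every column
have type $L$ and sign $-$, and let $u=v<\frac14$. These data satisfy our
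assumptions and those of \cite{Li}. Take $\beta=g_1=1$ and
$\chi=\chi_1=\log\frac32$. Then
\[
\cG_{<\chi}=\cG_{<V_m}=1,\qquad
\cG_{>\chi}(z)=\frac{z-2}{z-3/2},\qquad
\cG_{>V_0}(z)=\frac{z-2}{z-1}.
\]
On the circles $|z|=4$ and $|w|=3$, as $u\to0$,
\[
S_\chi(z)=\frac{z-2}{z-3/2}\,(1-u^2z)+O(u^4),\qquad
\mathsf k(z,w)=\sum_{k\ge1}k\Bigl(\frac wz\Bigr)^k
+u^2\Bigl(zw+\frac1{zw}\Bigr)+O(u^4).
\]
Write $S_\chi(z)=\sum_{k\in\ZZ}\hat S_kz^k$, so that $\hat S_1=-u^2+O(u^4)$ and
$\hat S_{-1}=-\frac12+O(u^2)$. By Theorem~\ref{thm:main}, the limiting variance
is
\[
4\bigl(\hat S_1\hat S_{-1}+u^2\hat S_{-1}^2\bigr)+O(u^4)=3u^2+O(u^4).
\]
The product formed with \eqref{eq:printed} is holomorphic for $|z|>2$, including
at $\infty$. It has $\hat S_k=0$ for $k\ge1$ and $\hat S_{-1}=-\frac12+O(u^2)$.
The same integral then equals $u^2+O(u^4)$, which is not the limiting variance
when $u$ is small.

\appendix

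\section{Technical Results}\label{sect:app}

For completeness we recall the reflection argument of \cite{BCC17}.

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
We use the skew Cauchy and Littlewood identities
\cite[I.5, Examples~26 and~27]{Mac}:
\begin{align*}
\sum_\nu s_{\nu/\lambda}(\rho)\,s_{\nu/\mu}(\rho')
&=H(\rho;\rho')\sum_\nu s_{\lambda/\nu}(\rho')\,s_{\mu/\nu}(\rho),\\
\sum_\nu c^{|\nu|}s_{\nu/\lambda}(\rho)
&=\widetilde H(c\rho)\sum_\nu c^{|\nu|}s_{\lambda/\nu}(c^2\rho).
\end{align*}
The first identity moves all minus columns to the left of all plus columns, and
produces the first product in the proposition. What remains is
$Z_0(\rho^-,\rho^+)$, where
\[
Z_0(\rho,\rho')=\sum_{\lambda,\mu,\nu}u^{|\lambda|}v^{|\mu|}
s_{\lambda/\nu}(\rho)\,s_{\mu/\nu}(\rho').
\]
Apply the second identity at both ends, and then the first in the middle:
\[
Z_0(\rho,\rho')=\widetilde H(u\rho)\,\widetilde H(v\rho')\,
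H(u^2\rho;v^2\rho')\,Z_0(v^2\rho',u^2\rho).
\]
Iterating gives the numerators in the second product. The remainder converges
coefficientwise to $\sum_\lambda(uv)^{|\lambda|}=\prod_{k\ge1}(1-(uv)^k)^{-1}$.
\end{proof}

\end{document}
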